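\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\isp}{\mathrm{I_{sp}}}
\newcommand{\gsk}{\mathbf K_+}
\newcommand{\ggk}{\mathbf K}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
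\newcommand{\fun}{\longrightarrow}
\DeclareMathOperator{\rv}{rv}

\title[Additive invariants without growth conditions]{Additive invariants in o-minimal valued fields without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be any o-minimal theory of fields, exponential or not. We show that two sets definable in a $T$-convex valued field are definably bijective if and only if they have the same dimension and the same two Euler characteristics. It follows that the Hrushovski-Kazhdan isomorphism holds for every $T$ when the $\RV$-sort is given its semialgebraic structure; with the full induced structure, it holds exactly when $T$ is power-bounded. We then remove $T$-convexity as well. For every expansion of an o-minimal field by externally definable sets, for instance by an arbitrary convex valuation ring, the Grothendieck ring is the ring of locally constant integer-valued functions on a nonempty profinite space.
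\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} was carried over to o-minimal valued fields by Yin, first for polynomial-bounded theories \cite{Yin13} and then for power-bounded ones \cite{Yin17}. Both papers work with the $T$-convex valued fields of van den Dries and Lewenberg \cite{DL}, and both leave open the case in which $T$ defines an exponential function. The field of transseries with its natural valuation is a typical structure that is left out. In this paper we settle the exponential case for additive invariants, and then go on to valuation rings that are not $T$-convex.

Let $R$ be an o-minimal expansion of a real closed field and $T$ its theory. Let $\OO$ be a proper $T$-convex subring, that is, a proper convex subring closed under all continuous functions $R \fun R$ that are definable without parameters. Let $\MM$ be its maximal ideal and $\rv : R^\times \fun \RV^\times = R^\times/(1+\MM)$ the quotient map. Pulling back along $\rv$ gives a lifting map $\LL$ from a graded category $\RV[*]$ of definable sets in the $\RV$-sort to the category $\VF_*$ of definable sets in the field sort. Yin's main theorem says that, for power-bounded $T$, inverting $\LL$ yields an isomorphism of Grothendieck semirings
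\begin{equation}\label{eq:HK}
\int_+ : \gsk \VF_* \fun \gsk \RV[*]/\isp,
\end{equation}
where the congruence $\isp$ records that $1+\MM$ is a translate of $\MM$. He deduces that the ring $\ggk \VF_*$ is $\Z[X]/(X+X^2) \simeq \Z \times \Z$.

For arbitrary $T$ we construct two Euler characteristics $\chi_+$ and $\chi_-$, both satisfying Fubini's theorem, and prove that
\[
(\dim, \chi_+, \chi_-) : \gsk \VF_* \fun \N \sqcup (\N_{>0} \times \Z \times \Z)
\]
is an isomorphism; see Theorem~\ref{thm:A}. So $\ggk \VF_* \simeq \Z \times \Z$ for every $T$. The isomorphism (\ref{eq:HK}) also extends to every $T$, provided that the right-hand side is formed in the language of ordered valued fields (Corollary~\ref{cor:HK}). This proviso is necessary: with the full structure on $\RV$, the statement fails for \emph{every} $T$ that is not power-bounded (Theorem~\ref{thm:fail}).

If $\OO$ is merely convex then the quantifier elimination of \cite{DL} is not available, and it is not even evident that the Grothendieck ring is nonzero. (For the $p$-adic field it is zero \cite{CH}.) We treat this case within a larger one. Let $\EE$ be any expansion of $R$ by externally definable sets; for example, $\EE$ could name any family of convex subsets of $R$. We prove that the space $S$ of $\Z$-valued Euler characteristics of $\EE$ is nonempty and that evaluation is an isomorphism
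\[
\ggk(\EE) \fun C(S, \Z)
\]
onto the ring of locally constant functions; see Theorem~\ref{thm:B}. Two examples show that, in this generality, $S$ may have more than two points and Fubini's theorem may fail.

The construction has three steps.
\begin{enumerate}[{Step} 1.]
\item An Euler characteristic has to decide which side of an irrational cut counts as closed. We let an automorphism of an elementary extension, called a drift, make all these decisions at once. Iterated integration is then independent of the order of the variables, by a computation for one curved triangle.
\item We find drifts. In the $T$-convex case the map $t \mapsto 2t$ will do, where $t$ realizes the cut of $\OO$. In general we enlarge $R$ and use the shift of an indiscernible sequence.
\item We show that the resulting invariants are complete. In the $T$-convex case two generators suffice. In general we show that the Grothendieck ring is torsion-free and that each of its elements is a root of a polynomial with distinct integer roots.
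\end{enumerate}

The most general earlier form of (\ref{eq:HK}) that we know of is due to Stout and Vermeulen \cite{SV}, who prove it for effective $1$-h-minimal theories of equicharacteristic zero. This includes the power-bounded case but not the exponential one, which is not Hensel minimal \cite{CHR}. Wencel \cite{Wen} has studied an extension of the Euler characteristic to non-valuational weakly o-minimal structures, a class that excludes valued fields. The model for Theorem~\ref{thm:A} is the classification of o-minimal sets by dimension and Euler characteristic \cite[\S 8.2.11]{Dri98}, and Step~1 is a variant of the classical integration against Euler characteristic \cite{Viro}. Outside the $T$-convex case we rely on a theorem of Simon and Starchenko \cite{SS}.

One natural statement remains unproved. For general $\EE$ we classify definable sets only up to adding a copy of some $R^k$, and we do not know whether sets with the same dimension and the same Euler characteristics must be definably bijective. We also do not consider volume forms or zeta functions.

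\section{Preliminaries}

Throughout, $R$ is an o-minimal expansion of a real closed field, with language $\mathcal L$ and theory $T$. We use cell decomposition, monotonicity, and dimension theory \cite{Dri98} freely. For $N \succeq R$, ``$N$-definable'' always means definable in $\mathcal L$ with parameters in $N$. The definable closure of $N \cup a$ is written $N\la a \ra$.

An \emph{$N$-trace} is a set of the form
\[
\phi(R, a) = \{x \in R^n : N \models \phi(x,a)\},
\]
where $\phi$ is an $\mathcal L(R)$-formula and $a$ is a tuple in $N$. A set is \emph{externally definable} if it is an $N$-trace for some $N$. Every convex subset of $R$ is externally definable. An \emph{external expansion} $\EE$ is an expansion of $R$ by a family of externally definable sets.

We write $X \cong Y$ if there is a definable bijection between $X$ and $Y$ in the expansion under discussion; parameters are always allowed. The isomorphism classes form the Grothendieck semiring $\gsk(\EE)$, whose groupification is the ring $\ggk(\EE)$; see \cite{KS}. An \emph{Euler characteristic} is a ring homomorphism $\ggk(\EE) \fun \Z$.

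A \emph{cut} of $R$ is an initial segment $C$. It is \emph{irrational} if $C$ and $R \mi C$ are nonempty, $C$ has no maximum, and $R \mi C$ has no minimum. An element $b$ of an extension \emph{realizes} $C$ if $C < b < R \mi C$. If $R$ is cofinal in $N$ then every $b \in N \mi R$ realizes an irrational cut, since otherwise $|b|$ or some $1/|b-r|$, $r \in R$, would exceed $R$. Conversely, if $b$ realizes an irrational cut then $R$ is cofinal in $R\la b \ra$, since each $R$-definable function is continuous, hence bounded, on some interval $[r,r'] \ni b$ with $r, r' \in R$.

We shall quote the following four results.

\begin{fact}[\cite{BP}]\label{fact:BP}
Every set definable in an external expansion is externally definable. Consequently the theory of an external expansion is weakly o-minimal.
\end{fact}

\begin{fact}[\cite{MS}]\label{fact:MS}
Let $N \preceq N'$ be models of $T$. If no element of $N'$ realizes an irrational cut of $N$ then $Y \cap N^n$ is $N$-definable for every $N'$-definable set $Y$.
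\end{fact}

\begin{fact}[{\cite[Theorem~5]{SS}, \cite{CK}}]\label{fact:SS}
In a weakly o-minimal theory, a formula that does not divide over a model belongs to a global type that is definable over that model.
\end{fact}

The theorem in \cite{SS} concerns non-forking formulas in dp-minimal theories with their property~(D), which include the weakly o-minimal theories. By \cite{CK}, forking and dividing over models agree there. The o-minimal case goes back to Dolich \cite{Dol}.

\begin{fact}[{\cite[Corollary~1.3]{CS}}]\label{fact:CS}
For every externally definable set $X$ there is an $\mathcal L$-formula $\theta(x,z)$ such that, for every finite $A \sub X$, some tuple $b$ in $R$ satisfies $A \sub \theta(R,b) \sub X$.
\end{fact}

The remaining statements in this section are elementary consequences of o-minimality and the first two facts.

\begin{lem}\label{lem:cofinal}
There is an $N \succeq R$ in which $R$ is cofinal and such that every externally definable set is an $N$-trace.
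\end{lem}
\begin{proof}
Let $N' \succeq R$ be $|R|^+$-saturated, so that every externally definable set is an $N'$-trace. Let $N$ be maximal among the models $R \preceq N \preceq N'$ in which $R$ is cofinal. By maximality no element of $N'$ realizes an irrational cut of $N$. Now apply Fact~\ref{fact:MS}.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $X \sub R^k \times R^n$ be externally definable. There is an $R$-definable $E \sub R^k \times R^n$ such that, for all $u \in R^k$, the fiber $E_u$ has dimension $<n$ and contains the topological boundary of $X_u$.
\end{lem}
\begin{proof}
Write $X = \phi(R,a)$, where $N$ is as in Lemma~\ref{lem:cofinal} and $a \in N^m$ is independent over $R$ with respect to definable closure. Let $B_u \sub R^{n+m}$ be the boundary of $\{(x,z) : \phi(u,x,z)\}$ and set $E_u = \{x : \dim (B_u)_x = m\}$. Since $\dim B_u < n+m$, we have $\dim E_u < n$. If $x \in R^n \mi E_u$ then, by independence, $(x,a) \notin B_u(N)$. So the truth value of $\phi(u,-,a)$ is constant on a box around $x$ with radius in $N$. By cofinality the radius may be taken in $R$.
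\end{proof}

\begin{cor}\label{cor:piecewise}
Let $h : X \fun R^l$ be definable in an external expansion. There is a finite definable partition of $X$ on each piece of which $h$ is the restriction of an $R$-definable map. If $h$ is injective then these maps may be taken injective.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:boundary}, with $n = 1$, to the graph of each coordinate of $h$. The fibers $E_u$ are uniformly finite, so there are finitely many $R$-definable maps $h_i$ such that each $h(x)$ is one of the $h_i(x)$. If $h$ is injective, choose such maps $g_j$ for $h^{-1}$ as well, and restrict $h_i$ to the sets $\{x : g_j(h_i(x)) = x\}$.
\end{proof}

The \emph{dimension} of an externally definable set is the least dimension of an $R$-definable set containing it. By Corollary~\ref{cor:piecewise}, it is preserved by definable bijections. The next statement shows that it agrees with the usual topological dimension.

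\begin{cor}\label{cor:dim}
An externally definable set $X$ of dimension $n \geq 0$ contains an $R$-definable copy of $R^n$.
\end{cor}
\begin{proof}
By cell decomposition we may assume $X \sub R^n$. If $X$ had empty interior then it would lie in its own boundary, and Lemma~\ref{lem:boundary} would give $\dim X < n$.
\end{proof}

\begin{lem}\label{lem:onestep}
Let $R \preceq N \prec N\la t \ra$, where $t$ is a single element not in $N$. The indicator function of an $N\la t \ra$-trace is a $\Z$-linear combination of indicator functions of sets of the forms
\[
D \quad\text{and}\quad \{x \in D : f(x) < t\},
\]
where $D$ is an $N$-trace and $f$ is an $N$-definable function.
\end{lem}
\begin{proof}
Write the trace as $\{x \in R^n : \phi(x,t)\}$ with $\phi$ over $N$, and decompose the subset of $N^{n+1}$ defined by $\phi$ into cells. Graphs contribute nothing because $t \notin N$. The band between $f$ and $g$ contributes $\{x \in D : f(x) < t\} \mi \{x \in D : g(x) < t\}$. If $f$ or $g$ is infinite then the corresponding set is $D$ or is empty.
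\end{proof}

\begin{rem}\label{rem:cells}
Open intervals are uniformly definably bijective to $R$. Hence, by cell decomposition, every $R$-definable subset of $R^k \times R^n$ is $R$-definably bijective over $R^k$ to a finite disjoint union of sets $D \times R^l$, with $D \sub R^k$ a cell. Also $R \cong R \sqcup \{0\} \sqcup R$. Thus $[R] = -1$ in $\ggk(\EE)$, and every element of $\ggk(\EE)$ is the class of a set.
\end{rem}

\section{Concerning integration along a drift}

\begin{defn}
A \emph{drift} on $R$ is a pair $(H,\sigma)$, where $H \succeq R$ and $\sigma$ is an automorphism of $H$, such that
\begin{enumerate}[({D}1)]
\item $R$ is cofinal in $H$,
\item the fixed points of $\sigma$ are exactly the elements of $R$,
\item if $b, b' \in H \mi R$ realize the same cut of $R$ then $\sigma b - b$ and $\sigma b' - b'$ have the same sign.
\end{enumerate}
\end{defn}

If $(H,\sigma)$ is a drift then so is $(H,\sigma^{-1})$. We fix a drift for this section. Put $\sigma(\pm\infty) = \pm\infty$ and, for $b \in H \cup \{\pm\infty\}$,
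\[
e(b) = \begin{cases} 1 & \text{if } \sigma b > b,\\ 0 & \text{otherwise,}\end{cases}
\qquad
\bar e(b) = \begin{cases} 1 & \text{if } \sigma b \geq b,\\ 0 & \text{otherwise.}\end{cases}
\]
If $F$ is an $H$-definable function then $F^\sigma$ denotes the function obtained by applying $\sigma$ to its parameters, so that
\begin{equation}\label{eq:conj}
\sigma(F(b)) = F^\sigma(\sigma b).
\end{equation}
A function $R^n \fun \Z$ is \emph{constructible} if it is a $\Z$-linear combination of indicator functions of $H$-traces.

\begin{lem}\label{lem:line}
There is a unique additive map $\int$ from the constructible functions on $R$ to $\Z$ that takes the value $\bar e(b) - e(b)$ on the trace of a point $b \in H$ and the value $e(b') - \bar e(b)$ on the trace of a nonempty interval $(b,b')$ of $H$. It is invariant under $x \mapsto -x$ and $x \mapsto x/(1+|x|)$.
\end{lem}
\begin{proof}
These values are compatible with subdividing an interval at a point, so they define a finitely additive function on the $H$-definable subsets of $H$. We must check that it vanishes on points and intervals with empty trace. For points this is (D2). If $(b,b') \cap R = \emptyset$ then, by (D1), $b$ and $b'$ lie in $H \mi R$. They realize the same cut, and hence $e(b') = e(b) = \bar e(b)$.

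The invariance holds because $e(-b) = 1 - \bar e(b)$, while the second map is increasing, commutes with $\sigma$, and sends $\pm\infty$ to the fixed points $\pm 1$.
\end{proof}

\begin{lem}\label{lem:partial}
If $\psi(x,y)$ is constructible on $R^n \times R$ then $x \mapsto \int \psi(x,y)\,dy$ is constructible on $R^n$.
\end{lem}
\begin{proof}
By cell decomposition in $H$, it is enough to consider the functions $x \mapsto e(F(x))$ and $x \mapsto \bar e(F(x))$ with $F$ an $H$-definable function. By (\ref{eq:conj}), on $R^n$ these are the indicator functions of the traces of $\{F^\sigma > F\}$ and $\{F^\sigma \geq F\}$.
\end{proof}

The next lemma is the heart of the construction.

\begin{lem}\label{lem:fubini}
If $\psi$ is constructible on $R^2$ then $\iint \psi \,dy\,dx = \iint \psi \,dx\,dy$.
\end{lem}
\begin{proof}
For an $H$-definable $X \sub H^2$, let $\Delta(X)$ be the left-hand side minus the right-hand side for the indicator function of its trace. Then $\Delta$ is additive and vanishes on products. By Lemma~\ref{lem:line}, we may assume $X \sub (-1,1)^2$, and we may reflect in either coordinate. By cell decomposition and monotonicity, it is then enough to treat the graph of an $H$-definable increasing bijection $F : (\alpha,\beta) \fun (\gamma,\delta)$ between bounded intervals, and the triangle
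\[
X = \{(x,y) : \alpha < x < \beta,\ \gamma < y < F(x)\}.
\]
The graph is what remains of a rectangle after removing $X$ and the transpose of the triangle of $F^{-1}$. So it suffices to treat triangles.

Extend $F$ to an $H$-definable increasing bijection of $H$; then $F^\sigma$ is one too. Subdividing $(\alpha,\beta)$ cuts $X$ into smaller triangles and products. We may therefore assume that either $F^\sigma > F$ throughout $(\alpha,\beta)$ or $F^\sigma \leq F$ throughout $(\alpha,\beta)$. For $x \in (\alpha,\beta) \cap R$, the integral of the fiber over $x$ is $e(F(x)) - \bar e(\gamma)$. For $y \in (\gamma,\delta) \cap R$, the integral of the fiber over $y$ is $e(\beta) - \bar e(u)$, where $u = F^{-1}(y)$. Note that
\begin{equation}\label{eq:u}
F^\sigma(\sigma u) = \sigma y = y = F(u).
\end{equation}

Case (1): $F^\sigma > F$. Then $e(F(x)) = 1$. By (\ref{eq:u}) we have $\sigma u < u$, so $\bar e(u) = 0$. Hence
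\begin{align*}
\Delta(X) &= (e(\beta) - \bar e(\alpha))(1 - \bar e(\gamma)) - (e(\delta) - \bar e(\gamma))\,e(\beta)\\
&= e(\beta)(1 - e(\delta)) - \bar e(\alpha)(1 - \bar e(\gamma)).
\end{align*}
By continuity, $F^\sigma \geq F$ at $\alpha$ and $\beta$. If $\sigma\beta > \beta$ then $\sigma\delta = F^\sigma(\sigma\beta) > F^\sigma(\beta) \geq \delta$. Likewise $\sigma\alpha \geq \alpha$ implies $\sigma\gamma \geq \gamma$. So both terms vanish.

Case (2): $F^\sigma \leq F$. Then $e(F(x)) = 0$ and, by (\ref{eq:u}), $\bar e(u) = 1$. Hence
\begin{align*}
\Delta(X) &= -(e(\beta) - \bar e(\alpha))\,\bar e(\gamma) - (e(\delta) - \bar e(\gamma))(e(\beta) - 1)\\
&= e(\delta)(1 - e(\beta)) - \bar e(\gamma)(1 - \bar e(\alpha)).
\end{align*}
If $\sigma\beta \leq \beta$ then $\sigma\delta \leq F^\sigma(\beta) \leq \delta$. Likewise $\sigma\alpha < \alpha$ implies $\sigma\gamma < \gamma$. Again both terms vanish.
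\end{proof}

\begin{prop}\label{prop:chi}
For an $H$-trace $X \sub R^n$, the iterated integral $\chi_\sigma(X)$ of its indicator function does not depend on the order of the variables. The function $\chi_\sigma$ is additive, multiplicative, equal to $1$ on points, and invariant under bijections whose graphs are $H$-traces. For $c \in R$ and $b \in H$ with $c < b$,
\begin{equation}\label{eq:halfopen}
\chi_\sigma([c,b) \cap R) = e(b).
\end{equation}
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:partial} and~\ref{lem:fubini}, the iterated integrals exist and any two consecutive integrations may be interchanged. Let $G$ be the graph of a bijection $X \fun Y$. Integrating over the target variables first gives $\chi_\sigma(G) = \chi_\sigma(X)$, and integrating over the source variables first gives $\chi_\sigma(G) = \chi_\sigma(Y)$. The other assertions are immediate from the definition.
\end{proof}

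\section{Grothendieck semirings of $T$-convex valued fields}

In this section $\OO$ is a proper $T$-convex subring of $R$ and ``definable'' refers to $(R,\OO)$. An object of the category $\VF_*$ of \cite{Yin13} is a definable subset of $R^n \times \RV^m$ with uniformly finite fibers over $R^n$. Numbering the points of each fiber in lexicographic order identifies it with a definable subset of $R^{n+1}$. Thus $\gsk \VF_* = \gsk(R,\OO)$.

\subsection{The classification}
Let $t$ realize the irrational cut at the upper end of $\OO$, and set $H = R\la t \ra$. By quantifier elimination \cite[Theorem~3.10]{DL}, which holds for all $T$, every definable set is a boolean combination of $R$-definable sets and sets $\{x : f(x) \in \OO\} = \{x : |f(x)| < t\}$ with $f$ an $R$-definable function. Conversely, $\phi(R,t)$ is the set of $x$ such that $\phi(x,c)$ holds for all sufficiently large $c \in \OO$. So the definable sets are exactly the $H$-traces.

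Since $2t$ realizes the same cut as $t$, there is an automorphism $\sigma$ of $H$ over $R$ with $\sigma t = 2t$.

\begin{lem}
The pair $(H,\sigma)$ is a drift.
\end{lem}
\begin{proof}
Condition (D1) holds because the cut is irrational. Every $b \in H \mi R$ is of the form $f(t)$, where $f$ is $R$-definable and strictly monotone on an interval $I \ni t$ with endpoints in $R$. Then $\sigma b = f(2t)$, so $\sigma b > b$ if $f$ is increasing and $\sigma b < b$ if $f$ is decreasing. This gives (D2).

For (D3), let $f$ be increasing and $g$ decreasing on $I$. After shrinking $I$, either $f < g$ on $I$ or $g < f$ on $I$. In the first case take $c \in I \cap R$ above $t$; then $f(t) < f(c) < g(c) < g(t)$. In the second case take $c \in I \cap R$ below $t$; then $g(t) < g(c) < f(c) < f(t)$. In both cases $f(t)$ and $g(t)$ realize different cuts.
\end{proof}

By Proposition~\ref{prop:chi}, $\chi_+ = \chi_\sigma$ and $\chi_- = \chi_{\sigma^{-1}}$ are Euler characteristics, and
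\[
\chi_+(\OO_{\geq 0}) = 1, \qquad \chi_-(\OO_{\geq 0}) = 0.
\]
Applying Lemma~\ref{lem:partial} and Proposition~\ref{prop:chi} to the graph of a definable map $f : X \fun Y$ gives Fubini's theorem for them: the function $y \mapsto \chi_\pm(f^{-1}(y))$ is constructible and its integral is $\chi_\pm(X)$.

For $n \geq 1$, let $K_n$ be the groupification of the monoid of isomorphism classes of definable sets of dimension $\leq n$.

\begin{lem}\label{lem:gen}
The map $(\chi_+,\chi_-) : K_n \fun \Z^2$ is an isomorphism.
\end{lem}
\begin{proof}
The classes of a point and of $\OO_{\geq 0}$ are sent to the basis $(1,1)$, $(1,0)$, so it is enough to show that they generate $K_n$. If $\dim W < n$ then $[W \times R] = -[W]$ in $K_n$. By Remark~\ref{rem:cells}, the class of an $R$-definable set is therefore a multiple of the class of a point.

Let $\dim X \leq n$. Apply Lemma~\ref{lem:onestep} with $N = R$, and intersect all the resulting sets with an $R$-definable superset of $X$ of dimension $\leq n$. This reduces us to $X = \{x \in D : f(x) < t\}$, with $D$ and $f$ both $R$-definable and $\dim D \leq n$. By Remark~\ref{rem:cells}, applied to $\{(f(x),x) : x \in D\}$, we are further reduced to
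\[
X = \{y \in I : y < t\} \times R^l,
\]
where $I$ is a point or an interval. If the first factor is not $R$-definable then it is the disjoint union of an interval and a set $c + \OO_{\geq 0}$ with $c \in \OO$. In that case $l < n$ and $[\OO_{\geq 0} \times R^l] = (-1)^l[\OO_{\geq 0}]$ in $K_n$.
\end{proof}

The following absorption argument is familiar from Cuntz's work on the $K$-theory of operator algebras \cite{Cun}.

\begin{lem}\label{lem:cancel}
If $\dim X = \dim Y = n \geq 1$ and $[X] = [Y]$ in $K_n$ then $X \cong Y$.
\end{lem}
\begin{proof}
Let $Z = R_{\geq 0} \times R^{n-1}$. Then $R^n \sqcup Z \cong R^n$, and so Corollary~\ref{cor:dim} gives $X \sqcup Z \cong X$ and $Y \sqcup Z \cong Y$. By assumption $X \sqcup W \cong Y \sqcup W$ for some $W$ of dimension $\leq n$. By cell decomposition, $W$ embeds in the disjoint union $kZ$ of finitely many copies of $Z$. Adding the complement to both sides, we obtain $X \cong X \sqcup kZ \cong Y \sqcup kZ \cong Y$.
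\end{proof}

\begin{thm}\label{thm:A}
Let $T$ be any o-minimal theory of fields and $\OO$ a proper $T$-convex subring of $R \models T$. Two definable sets are definably bijective if and only if they have the same values of $\dim$, $\chi_+$, and $\chi_-$. On infinite sets this triple takes every value in $\N_{>0} \times \Z^2$. Moreover,
\[
(\chi_+,\chi_-) : \ggk \VF_* \fun \Z \times \Z
\]
is a ring isomorphism.
\end{thm}
\begin{proof}
Sets of dimension $\leq 0$ are finite and $\chi_\pm$ counts their points. In higher dimension the classification follows from Lemmas~\ref{lem:gen} and~\ref{lem:cancel}. The pair $(\chi_+,\chi_-)$ takes the values $(1,1)$, $(-1,-1)$, $(1,0)$, $(-1,0)$ on a point, $R$, $\OO_{\geq 0}$, and $R_{>0} \mi \OO$, respectively. Adding copies of these sets to $R^n$ realizes every value in dimension $n$. The last assertion follows from Lemma~\ref{lem:gen} by passing to the colimit.
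\end{proof}

Thus $\gsk \VF_*$ is $\N \sqcup (\N_{>0} \times \Z^2)$, where a positive $k \in \N$ stands for $(0,k,k)$. In the first coordinate the semiring operations are maximum and sum; in the other two they are the usual ones.

\subsection{The Grothendieck homomorphism}
Let the superscript ``$\mathrm{sa}$'' indicate that a category is formed in the ordered valued field underlying $(R,\OO)$.

\begin{cor}\label{cor:HK}
For every $T$, the natural map $\gsk \VF^{\mathrm{sa}}_* \fun \gsk \VF_*$ is an isomorphism. Hence there is a canonical isomorphism of semirings
\[
\int_+ : \gsk \VF_* \fun \gsk \RV^{\mathrm{sa}}[*]/\isp
\]
such that $\int_+ [A] = [U]/\isp$ if and only if $[A] = [\LL U]$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:A} applies to both structures. The two notions of dimension agree by Corollary~\ref{cor:dim}. So do the two versions of $\chi_\pm$, since an Euler characteristic of the reduct is determined by its value on $\OO_{\geq 0}$. This proves the first assertion. The second follows by composing with (\ref{eq:HK}) for the theory of real closed fields \cite[Theorem~5.40]{Yin17}.
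\end{proof}

We now show that the superscript cannot be dropped. Only the part of $\RV[*]$ of degree $\leq 1$ is needed, and we recall it from \cite[\S\S 4--5]{Yin13}. An object of $\RV[0]$ is a finite set. An object of $\RV[1]$ is a definable set $U$ in the $\RV$-sort with a definable finite-to-one map to $\RV^\times$. Morphisms are arbitrary definable bijections. For $U \sub \RV^\times$, the lift $\LL U$ is $\rv^{-1}(U)$. A blowup in degree one replaces each of finitely many points by a copy of $\rv(\MM \mi \{0\})$ together with a point of degree zero. Two objects are $\isp$-related if they have isomorphic iterated blowups. In degree $\leq 1$ it makes no difference to the argument below if one takes instead the congruence generated by the blowup of a point, since a multiple of that pair by an object of positive degree has degree $\geq 2$ on both sides.

\begin{thm}\label{thm:fail}
Suppose that $T$ is not power-bounded. Then there are definable sets $U, U' \sub \RV^\times$ such that $\LL U \cong \LL U'$ but $([U],[U']) \notin \isp$. Consequently, $\LL$ induces an isomorphism $\gsk \RV[*]/\isp \fun \gsk \VF_*$ if and only if $T$ is power-bounded.
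\end{thm}
\begin{proof}
By Miller's dichotomy \cite{Mil}, $T$ defines an exponential function without parameters. We have $\exp(\MM) = 1 + \MM$ and, by $T$-convexity, $\exp(\OO) = \OO^\times_{>0}$. So the logarithm identifies $\RV^\times$ with two copies of $V = R/\MM$, and every object of $\RV[1]$ is isomorphic to a finite disjoint union of definable subsets of $V$. For $U \sub V$ let $\widetilde U \sub R$ be its preimage; it is definably bijective to $\LL U$.

Fix $b > \OO$ and set $a = \exp b$. Define $U, U' \sub V$ by
\[
\widetilde U = \MM \cup \OO_{\geq 0}, \qquad \widetilde U' = \MM \cup a\OO_{\geq 0}.
\]
The map that is the identity on negative elements and multiplication by $a$ elsewhere shows $\LL U \cong \LL U'$. We shall separate $U$ from $U'$ by an additive function $\nu$ that is invariant under isomorphisms and blowups. Since $\isp$-relations persist in elementary extensions, we may assume that $(R,\OO)$ is $\aleph_1$-saturated. Then the convex $\OO$-module $P = \bigcup_n b^n\OO$ is not definable. It does not contain $a$.

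\emph{Definition of $\nu$.} Let $I \sub R$ be nonempty, convex, and definable. The \emph{weight} of its upper end is $2\chi_+(I_{\geq c}) - 1$, which does not depend on $c \in I$. This end is \emph{small} if $I_{\geq c} \sub c + P$ for some $c \in I$. The lower end is treated symmetrically. Let $\nu(I)$ be the sum of the weights of the small ends of $I$.

Suppose that $I$ is split into nonempty definable convex sets $I' < I''$. For $c \in I'$ and $d \in I''$ we have $\chi_+(I'_{\geq c}) + \chi_+(I''_{\leq d}) = 1$, so the two new ends have opposite weights. Suppose that $I'_{\geq c} \sub c + P$. As $P$ is not definable, $I'_{\geq c} \neq c + P_{\geq 0}$, so some $d \in I''$ lies in $c + P$ and the lower end of $I''$ is small. By symmetry, one new end is small if and only if the other is. Hence $\nu(I) = \nu(I') + \nu(I'')$, and $\nu$ extends additively to all definable subsets of $R$. For definable $W \sub V$ put $\nu(W) = \nu(\widetilde W)$.

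By (\ref{eq:halfopen}), each end of a coset of $\MM$ has weight $-1$, so $\nu = -2$ on every point of $V$. The set $\rv(\MM \mi \{0\})$ corresponds to two copies of $\{y : y < \OO\}$. Each copy has exactly one small end, of weight $-1$. So a blowup replaces a point by a set of the same total weight $-2$. Finally $\nu(U) = -1 + 1 = 0$, whereas $\nu(U') = -1$ because the upper end of $\widetilde U'$ is not small.

\emph{Invariance of $\nu$.} Let $F : W \fun W'$ be a definable bijection between subsets of $V$. Once an element outside $\OO$ is named, $(R,\OO)$ has definable Skolem functions \cite[Remark~2.7]{Dri97}. So $F$ is induced by a definable function $f : \widetilde W \fun R$. By Corollary~\ref{cor:piecewise} and weak o-minimality, $\widetilde W$ is a finite union of points and convex sets on each of which $f$ is the restriction of an $R$-definable $C^1$ function and $f'$ stays in one of $\MM$, $\OO^\times$, $R \mi \OO$. Only finitely many cosets of $\MM$ meet more than one piece. So $W$ is a finite disjoint union of points and of convex sets $J$ without endpoints such that $\widetilde J$ lies in one piece. It is enough to show $\nu(J) = \nu(F(J))$.

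Choose $x < x'$ in $\widetilde J$ with $x' - x \in \OO^\times$. If $f'$ took values in $\MM$ then the mean value theorem would give $f(x') - f(x) \in \MM$, contradicting the injectivity of $F$. If $f'$ took values outside $\OO$, let $c > \OO$ be the minimum of $|f'|$ on $[x,x']$. Then $|f(x + 1/c) - f(x)| \geq 1$ although $1/c \in \MM$, which is impossible. So $f'$ takes values in $\OO^\times$. Thus $f$ is strictly monotone on $\widetilde J$ and multiplies distances by units. The set $f(\widetilde J)$ is convex and its image $F(J)$ has no endpoints, so it is the full preimage of $F(J)$. Now $f$ matches the ends of these two convex sets. It preserves their weights because $\chi_+$ is invariant, and their smallness because $P$ is an $\OO$-module.

This proves the first assertion. The positive half of the second is \cite[Theorem~5.40]{Yin17}.
\end{proof}

\section{Additive invariants of externally definable sets}

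\subsection{Existence of Euler characteristics}
Fix $N$ as in Lemma~\ref{lem:cofinal}. We shall transport the $N$-traces to a larger field that carries a drift.

\begin{lem}\label{lem:divide}
Let $a$ be a tuple in $N$. If $\phi(R,a) = \emptyset$ then $\phi(x,a)$ divides over $R$.
\end{lem}
\begin{proof}
Otherwise, by Fact~\ref{fact:SS}, $\phi(x,a)$ belongs to a global $R$-definable type $q$. Let $a = (a_1,\ldots,a_m)$ and $R_i = R\la a_1,\ldots,a_i \ra$. Let $b$ realize $q|R_i$. This type is definable, so no element of $R_i\la b \ra$ realizes an irrational cut of $R_i$. Since $R_i$ is cofinal in $N$, the element $a_{i+1}$ either lies in $R_i$ or realizes such a cut. In both cases its type over $R_i$ has a unique extension to $R_i\la b \ra$. This means that $q|R_i$ implies $q|R_{i+1}$. So $q|R$ implies $\phi(x,a)$ and, by compactness, so does a single consistent $\mathcal L(R)$-formula. That formula has a solution in $R$, a contradiction.
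\end{proof}

\begin{prop}\label{prop:transport}
There are $R' \succeq R$, a drift $(H,\sigma)$ on $R'$, and an elementary embedding $j : N \fun H$ over $R$ such that, for all $\mathcal L(R)$-formulas $\phi$ and all tuples $a$ in $N$,
\[
\phi(R,a) = \emptyset \quad\text{implies}\quad \phi(R',ja) = \emptyset.
\]
\end{prop}
\begin{proof}
Let $\Phi$ be the set of formulas $\phi(x,a)$ with $\phi(R,a) = \emptyset$. Suppose that the instances of $\phi$ along an $R$-indiscernible sequence are $k$-inconsistent while $l$ of them are consistent. Then some $x$ satisfies the instances numbered $k, 2k, \ldots, lk$ and fails an instance between any two consecutive ones. Since $T$ is NIP, this bounds $l$ in terms of $\phi$ alone. So there is a $k_\phi$ such that inconsistency along such a sequence always implies $k_\phi$-inconsistency.

After adding dummy variables, $\Phi$ is closed under finite disjunctions. By Lemma~\ref{lem:divide}, any finitely many members of $\Phi$ are therefore inconsistent along a common indiscernible sequence. By compactness, there is an $R$-indiscernible sequence $(j_i)_{i<\omega}$ of elementary embeddings of $N$ over $R$ such that $\{\phi(x,j_i a) : i < \omega\}$ is $k_\phi$-inconsistent for every $\phi(x,a) \in \Phi$. Let $R'$ be an $\aleph_1$-saturated model containing all the $j_i(N)$.

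Let $H$ be the set of germs, as $i \to \infty$, of the sequences
\[
b_i = f(j_{i-k}a, \ldots, j_{i+k}a),
\]
where $k \in \N$, $a$ is a tuple in $N$, and $f$ is an $R'$-definable function. The truth value of any $\mathcal L(R')$-formula at $(j_{i-k}a, \ldots, j_{i+k}a)$ is eventually constant. Indeed, otherwise it would alternate along a sequence of disjoint increasing blocks, which is indiscernible, contradicting NIP. So $H$ embeds in a nonprincipal ultrapower of $R'$ as a definably closed subset containing $R'$. Hence $H \succeq R'$, and a formula holds of a tuple of germs if and only if it holds for all large $i$. The shift $\sigma : (b_i) \mapsto (b_{i+1})$ is an automorphism of $H$.

Condition (D1) holds because countable subsets of $R'$ are bounded, and (D2) holds because a germ fixed by $\sigma$ is eventually constant. For (D3), suppose that $b$ and $b'$ realize the same cut of $R'$, with $(b_i)$ eventually strictly increasing and $(b'_i)$ eventually strictly decreasing. For large $i$ we have $b_i < b$ and $b' < b'_i$, so $b_i$ lies below the cut and $b'_i$ above it. By saturation there is an $r \in R'$ with $b_i < r < b'_i$ for all large $i$. Then $b < r < b'$, a contradiction.

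Let $ja$ be the germ of $(j_i a)$. If $\phi(x,a) \in \Phi$ then each tuple in $R'$ satisfies only finitely many of the $\phi(x,j_i a)$, and so it does not satisfy $\phi(x,ja)$.
\end{proof}

\begin{thm}\label{thm:exist}
Every external expansion $\EE$ has an Euler characteristic. More precisely, it has Euler characteristics $\chi$, $\chi'$ such that $\chi(C_{\geq c}) + \chi'(C_{\geq c}) = 1$ for every definable irrational cut $C$ and every $c \in C$.
\end{thm}
\begin{proof}
By Fact~\ref{fact:BP}, each definable set has the form $X = \phi(R,a)$ with $a$ in $N$. Put $X^* = \phi(R',ja)$. Applying Proposition~\ref{prop:transport} to the symmetric difference of two definitions of $X$ shows that $X^*$ is well-defined. The map $X \mapsto X^*$ preserves points, boolean operations, products, and preimages under $R$-definable maps. Hence it also preserves images under $R$-definable injections. By Proposition~\ref{prop:chi} and Corollary~\ref{cor:piecewise},
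\[
\chi(X) = \chi_\sigma(X^*) \quad\text{and}\quad \chi'(X) = \chi_{\sigma^{-1}}(X^*)
\]
are Euler characteristics. An irrational cut $C$, being an $N$-trace, is realized by some $b \in N$. The formula $x = b$ has no solution in $R$, so $jb \notin R'$. Exactly one of $\sigma$, $\sigma^{-1}$ moves $jb$ upwards, and the last assertion follows from (\ref{eq:halfopen}).
\end{proof}

\subsection{The Grothendieck ring}
We now fix an external expansion $\EE$, to which ``definable'' refers. The first lemma is a combinatorial version of the fact that $\lambda$-rings with trivial Adams operations are torsion-free \cite{Ell}.

\begin{lem}\label{lem:torsion}
The ring $\ggk(\EE)$ is torsion-free. As a subring of $\ggk(\EE) \otimes \Q$, it is closed under all integer-valued polynomials.
\end{lem}
\begin{proof}
Let $p$ be a prime. For a definable set $X$ with class $x$, let $\delta X$ be the set of nonconstant $p$-tuples in $X$ up to cyclic rotation. Taking lexicographically least representatives makes it a definable set, whose isomorphism class depends only on that of $X$. Rotation acts freely on nonconstant tuples, so $p[\delta X] = x^p - x$. Sorting tuples by the positions at which they lie in $X$ gives
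\[
[\delta(X \sqcup W)] = [\delta X] + [\delta W] + \sum_{0<i<p} \tfrac1p \tbinom pi x^i [W]^{p-i}.
\]
So $X \sqcup W \cong Y \sqcup W$ implies $[\delta X] = [\delta Y]$; that is, $[\delta X]$ depends only on $x$. Let $pX = \{1,\ldots,p\} \times X$. Sorting tuples by their first coordinates gives
\[
[\delta(pX)] = p[\delta X] + (p^{p-1} - 1)x^p = p^{p-1}x^p - x.
\]
If $px = 0$ then the left-hand side equals $[\delta\emptyset] = 0$ and the right-hand side equals $-x$. Since every element of $\ggk(\EE)$ is the class of a set, there is no torsion.

The set of $k$-tuples of distinct elements of $X$ has class $x(x-1)\cdots(x-k+1)$, and it consists of $k!$ copies of the set of lexicographically increasing $k$-tuples. So $\binom xk \in \ggk(\EE)$. The binomial polynomials span the integer-valued ones over $\Z$.
\end{proof}

The next lemma allows us to use external parameters without leaving $\EE$. Its proof follows the usual derivation of the definable $(p,q)$-theorem from Fact~\ref{fact:SS}.

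\begin{lem}\label{lem:param}
For every definable set $X$ there is a finite tuple $a$ such that $X$ is an $R\la a \ra$-trace and all $R\la a \ra$-traces are definable.
\end{lem}
\begin{proof}
Take $\theta$ as in Fact~\ref{fact:CS} and let $G$ be the definable set $\{z : \theta(R,z) \sub X\}$. Work in a monster model of the theory of $\EE$. Any finitely many of the formulas $z \in G \wedge \theta(c,z)$, with $c$ in $X$, are jointly consistent, since this is true in $\EE$. So none of them divides over $\EE$. By Facts~\ref{fact:BP} and~\ref{fact:SS}, each belongs to a global type $q(z)$ that is definable over $\EE$. The set $X_q = \{c : \theta(c,z) \in q\}$ is definable over $\EE$, and it is contained in $X$ because $q$ concentrates on $G$. By compactness, $X = X_{q_1} \cup \cdots \cup X_{q_r}$ for finitely many such types. Let $a = (a_1,\ldots,a_r)$ realize $q_1 \otimes \cdots \otimes q_r$ over $\EE$. Then $X = \bigcup_i \theta(R,a_i)$. A product of definable types is definable, so every set $\phi(R,a)$ is definable.
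\end{proof}

For a definable set $B$, let $\ggk_\Q(B)$ be the Grothendieck ring of definable sets over $B$, tensored with $\Q$. Here isomorphisms must commute with the maps to $B$, and multiplication is given by fiber product. Composition with a definable map $\pi : X \fun B$ gives a linear map $\pi_! : \ggk_\Q(X) \fun \ggk_\Q(B)$.

Let $P_d(u) = \prod_{|i| \leq d}(u - i)$. An element $x$ of a commutative $\Q$-algebra is \emph{bounded} if $P_d(x) = 0$ for some $d$. In that case
\begin{equation}\label{eq:lagrange}
x = \sum_{|i| \leq d} i\,\ell_i(x),
\end{equation}
where the $\ell_i$ are the Lagrange interpolation polynomials for the nodes $-d,\ldots,d$, and the $\ell_i(x)$ are idempotents. Conversely, a $\Z$-linear combination of idempotents is bounded, since it may be rewritten with orthogonal idempotents. So the bounded elements form a subring.

\begin{lem}\label{lem:bounded}
Let $R_m = R\la a_1,\ldots,a_m \ra$ and suppose that all $R_m$-traces are definable. Let $B \sub R^k$ be definable and $Z \sub R^k \times R^n$ an $R_m$-trace. Then the class of $X = Z \cap (B \times R^n)$ in $\ggk_\Q(B)$ is bounded.
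\end{lem}
\begin{proof}
We do induction on $m$, for all $B$ and $Z$ at once. If $m = 0$ then, by Remark~\ref{rem:cells}, $[X]$ is a sum of terms $(-1)^l[B \cap D]$, and each $[B \cap D]$ is idempotent.

Let $m > 0$. We may assume that $t = a_m$ is not in $R_{m-1}$. By Lemma~\ref{lem:onestep} and the inductive hypothesis, we may also assume
\[
Z = \{(b,x) \in D : f(b,x) < t\},
\]
where $D$ is an $R_{m-1}$-trace and $f$ is $R_{m-1}$-definable. Order each fiber $D_b$ by setting $x' <_b x$ if $(f(b,x'),x')$ is lexicographically smaller than $(f(b,x),x)$. Then $X_b$ is an initial segment of $D_b$. Therefore the set
\[
Y = \{(b,x,x') : (b,x) \in X,\ x' \in X_b,\ x' <_b x\}
\]
does not change if ``$x' \in X_b$'' is replaced by ``$x' \in D_b$''. So $Y$ is the intersection of $X \times R^n$ with an $R_{m-1}$-trace. By the inductive hypothesis, applied over the base $X$, its class $y \in \ggk_\Q(X)$ satisfies $P_d(y) = 0$ for some $d$.

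Let $\pi : X \fun B$ be the projection. For $l \geq 1$, sorting the $l$-tuples in $X_b$ by their $<_b$-largest entry gives
\[
[X]^l = \pi_!\bigl((y+1)^l - y^l\bigr).
\]
The polynomial $P_{d+1}$ has no constant term, so by linearity
\[
P_{d+1}([X]) = \pi_!\bigl(P_{d+1}(y+1) - P_{d+1}(y)\bigr).
\]
The polynomial $P_{d+1}(u+1) - P_{d+1}(u)$ vanishes at $-d,\ldots,d$ and is therefore divisible by $P_d(u)$. Hence $P_{d+1}([X]) = 0$.
\end{proof}

\begin{thm}\label{thm:B}
Let $\EE$ be any expansion of an o-minimal field $R$ by externally definable sets, for example by a convex valuation ring. Let $S$ be its set of Euler characteristics, with the topology of pointwise convergence. Then $S$ is a nonempty profinite space and evaluation is a ring isomorphism
\[
\ggk(\EE) \fun C(S,\Z).
\]
In particular, no definable set is definably bijective to itself minus a point. Two definable sets $X$, $Y$ have the same Euler characteristics if and only if $X \sqcup R^k \cong Y \sqcup R^k$ for some $k$.
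\end{thm}
\begin{proof}
By Lemma~\ref{lem:param} and Lemma~\ref{lem:bounded}, with $B$ a point, every $x \in \ggk(\EE)$ is bounded in $\ggk(\EE) \otimes \Q$. The polynomials $\ell_i$ in (\ref{eq:lagrange}) have degree $2d$ and integer values at $2d+1$ consecutive integers, so they are integer-valued. By Lemma~\ref{lem:torsion}, the idempotents $\ell_i(x)$ lie in $\ggk(\EE)$. Thus $\ggk(\EE)$ is additively generated by idempotents.

Let $S'$ be the Stone space of its boolean algebra of idempotents. We have just shown that the natural homomorphism $C(S',\Z) \fun \ggk(\EE)$ is surjective. It is injective because $\ggk(\EE)$ is torsion-free. The ring homomorphisms $C(S',\Z) \fun \Z$ are the evaluations at points, so $S' = S$. By Theorem~\ref{thm:exist}, $S$ is nonempty.

For the last assertion, if $[X] = [Y]$ then $X \sqcup W \cong Y \sqcup W$ for some definable $W \sub R^k$, and we may add $R^k \mi W$ to both sides. The converse is clear.
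\end{proof}

\subsection{Two examples}
Neither the size of $S$ nor Fubini's theorem carries over from the $T$-convex case.

\begin{exam}
There is an o-minimal field $R$ with a convex valuation ring $\OO$ such that $(R,\OO)$ has at least four Euler characteristics.

Let $T$ be the theory of the real exponential field. Let $R_0$ be the model generated by a nonconstant indiscernible sequence $(c_i)_{i \in \Z}$, and $\tau$ the automorphism with $\tau c_i = c_{i+1}$. The $c_i$ are independent, so each element has a least finite support in $\Z$. The equation $x + \tau x = c_0$ has no solution in $R_0$. Indeed, a solution would have nonempty support, say with minimum $i$ and maximum $i'$; then $x = c_0 - \tau x$ forces $i = 0$, while $\tau x = c_0 - x$ forces $i' = -1$.

Let $R = R_0\la \epsilon \ra$ with $\epsilon$ positive and infinitesimal over $R_0$, and extend $\tau$ by $\tau\epsilon = \epsilon$. Every element of $R$ is either infinite over $R_0$ or infinitesimally close to an element of $R_0$. So $x + \tau x - c_0$ is never zero or infinitesimal over $R_0$. Hence the cut $C = \{x \in R : x + \tau x < c_0\}$ satisfies $C + \epsilon = C$. The decreasing bijection $x \mapsto c_0 - \tau x$ has no fixed point and so exchanges $C$ with its complement. Thus $\tau C = c_0 - (R \mi C)$, and $\tau$ acts on $\ggk(R,C)$, sending $[C]$ to $-1 - [C]$. It preserves the proper nonzero convex subgroup $G = \{g : C + g = C\}$. The Euler characteristics $\chi$, $\chi'$ of Theorem~\ref{thm:exist} differ on $G_{\geq 0}$. Composing either one with $\tau$ changes its value on $C$ but not on $G_{\geq 0}$. This gives four distinct Euler characteristics.

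Finally, choose $c \in C$ and put $C' = (C - c)/\epsilon$, so that $0 \in C' = C' + 1$. The set
\[
\OO = \{x : |x| \leq \exp(\exp y) \text{ for some } y \in C'\}
\]
is convex, contains $2$, and is closed under multiplication. So it is a convex valuation ring, and $(R,\OO)$ has the same definable sets as $(R,C)$.
\end{exam}

\begin{exam}
There is an external expansion none of whose Euler characteristics satisfies Fubini's theorem.

Let $R$ be the field of real Puiseux series in $s$, with its valuation $v$, and let $\EE$ name all externally definable sets. Let $p = \sum_{n \geq 1} s^{1-1/n}$, an element of the Hahn field, and let $C$ be the cut of $R$ that it realizes. The values $v(p-x)$, $x \in R$, are less than $1$ and come arbitrarily close to $1$. Consider the externally definable set
\[
Z = \{(x,y) \in C \times R : y \text{ and } p - x \text{ have the same leading term}\}.
\]
It projects onto $C$ and onto $Y = \{y > 0 : v(y) < 1\}$, and all fibers of both projections are definably bijective to $\MM$. Let $\chi$ be an Euler characteristic. By Theorem~\ref{thm:A}, applied to the reduct $(R,\OO)$, we have $\chi(\MM) = \pm 1$. So Fubini's theorem would give $\chi(C) = \chi(Y)$. Using $x - p$ instead of $p - x$, it would also give $\chi(R \mi C) = \chi(Y)$. Then $2\chi(Y) = \chi(R) = -1$, which is impossible.
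\end{exam}

\end{document}
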